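\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\dom{\operatorname{dom}}
\newcommand\im{\operatorname{im}}

\begin{document}
\title{Colourings and cliques of automatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We study graphs whose vertices are words and whose edges are
  recognized by a finite automaton. If such a graph has maximal degree
  $\Delta$, we show that a finite automaton can colour it properly
  with $\Delta+1$ colours. Without a bound on the degree, we show that
  it is undecidable whether the cliques have bounded size, which
  refutes a conjecture of Barcel\'o, Figueira and Morvan, and that
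  finiteness of the chromatic number is $\Sigma^0_2$-complete. We also
  settle a related question, by showing that regular separability is
  decidable for visibly one-counter automata.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
A graph is \emph{automatic} if its vertices are words, and a finite
automaton reading two words side by side can tell whether they are
adjacent. It is then natural to ask for a colouring of the same kind:
``is there a finite automaton that reads a vertex and announces a
colour, in such a way that neighbours always get different colours?''
Such a colouring is called \emph{regular}.

Barcel\'o, Figueira and Morvan~\cite{bfm} showed that this question is
equivalent to a separation problem: given two automatic relations, is
there a finite union of products of regular languages that contains
the first and avoids the second? The recent sequel~\cite{sequel}
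proves that colourability of automatic graphs is undecidable, and ends
with four open problems. They concern graphs of bounded degree, the
size of cliques, the exact degree of unsolvability of colourability,
and one-counter automata. We solve all four.

\subsection{Decidability results}
A graph of maximal degree $\Delta$ can be coloured greedily with
$\Delta+1$ colours. However, the greedy colour of a vertex may depend
on an arbitrarily long chain of earlier choices, which a finite
automaton has no obvious means of following. It is asked
in~\cite{sequel} whether every automatic graph of bounded degree has a
regular colouring with finitely many colours, and whether the
existence of one is at least decidable for these graphs. Both answers
are positive.

\begin{mainthm}[see~\S\ref{ss:degree}]\label{thm:degree}
  Every automatic graph of maximal degree $\Delta<\infty$ has a
  regular proper colouring with $\Delta+1$ colours, which can be
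  computed from automata for the graph. The same holds for graphs
  whose vertices are infinite words.
\end{mainthm}

The closest earlier result is that of Kechris, Solecki and
Todorcevic~\cite{kst}: a Borel graph of maximal degree $\Delta$ has a
Borel colouring with $\Delta+1$ colours. Their proof goes through
countably many independent sets, one after the other. Regular sets are
not closed under countable unions, so our task is to find a
\emph{finite} colouring to start from.

The second positive result is about separation of languages. A
one-counter automaton is \emph{visibly} one-counter if each input
letter dictates whether the counter goes up, goes down or stays.
Regular separability is undecidable for visibly pushdown automata, by
Kopczy\'nski~\cite{kopczynski}, and for one-counter automata, by
Czerwi\'nski and Lasota~\cite{cl}. The intersection of these two
classes is discussed in~\cite[Remark~32]{cl} and is listed as
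unsettled in~\cite{sequel}.

\begin{mainthm}[see~\S\ref{ss:counter}]\label{thm:counter}
  Given two visibly one-counter automata in which the letters have the
  same effects on the counter, it is decidable whether some regular
  language contains the language of the first and is disjoint from
  that of the second.
\end{mainthm}

\subsection{Undecidability results}
The simplest obstruction to a finite colouring is the presence of
large cliques. One can decide whether an automatic graph has a clique
of a given finite size, since this is a first-order property. One can
also decide whether it has an infinite clique,
see~\cite{rubin,bglz}. Barcel\'o, Figueira and Morvan
conjectured~\cite[Conjecture~7.3]{bfm} that one can likewise decide
whether its cliques have bounded size. This is false.

\begin{mainthm}[see~\S\ref{ss:cliques}]\label{thm:cliques}
  It is undecidable, and more precisely $\Sigma^0_1$-complete, whether
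  the cliques of an automatic graph have bounded size.
\end{mainthm}

The proof is a reduction from the domino problem, in which a large
clique is made to contain the rows of a large tiled square.

Finiteness of the chromatic number is shown in~\cite{sequel} to be
$\Pi^0_1$-hard and to lie in $\Sigma^0_2$, and its exact position is
left open. The upper bound is the correct one.

\begin{mainthm}[see~\S\ref{ss:chromatic}]\label{thm:chromatic}
  It is $\Sigma^0_2$-complete whether an automatic graph has finite
  chromatic number.
\end{mainthm}

In the graphs built for Theorems~\ref{thm:cliques}
and~\ref{thm:chromatic}, adjacent words have the same length. Both
theorems therefore hold for graphs all of whose connected components
are finite. In particular, ``bounded degree'' cannot be weakened to
``locally finite'' in Theorem~\ref{thm:degree}, even if one only asks
for some finite regular colouring, or for an algorithm to detect one.

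\subsection{Some questions and remarks}
For infinite words, it is also not enough to bound the out-degree of
an orientation. The graph that joins each infinite set $X\subseteq\N$
to $X\setminus\{\min X\}$ is automatic and has no finite Borel
colouring~\cite{kst}, hence no regular one.

We do not know whether Theorem~\ref{thm:degree} extends to
tree-automatic graphs. Our proof uses the fact that the part of a word
following a given position influences the rest only through a bounded
amount of information. Nor do we know whether Brooks' theorem has a
regular version: for $\Delta\ge3$, do $\Delta$ colours suffice when
there is no clique of size $\Delta+1$?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automatic graphs and monadic second-order logic}\label{ss:mso}
Let $A$ be a finite alphabet. A $k$-tuple of infinite words over $A$
is the same thing as an infinite word over $A^k$. A relation
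$R\subseteq(A^\N)^k$ is \emph{automatic} if it is accepted by a
B\"uchi automaton over $A^k$; for $k=1$ we say \emph{regular}. A
partial function is automatic if its graph is.

We identify a finite word $w$ with the infinite word $w\#\#\cdots$,
for a new letter $\#$. For finite words the definitions above then
give the usual synchronous relations and regular languages, and the
translation between the two kinds of automata is effective.

An \emph{automatic graph} is a pair $\Gamma=(V,E)$, with $V$ a regular
set of finite words and $E\subseteq V\times V$ an automatic,
symmetric, irreflexive relation. In \S\ref{ss:degree}, and only there,
we also allow infinite words as vertices. A directed graph without
loops is treated by forgetting the directions. A colouring of a
regular set is \emph{regular} if it uses finitely many colours and
each colour class is regular. A colouring of $V$ is \emph{proper} if
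adjacent vertices have different colours, and $\chi(\Gamma)$ is the
least number of colours in a proper colouring, regular or not.

We shall describe automata by formulas. A word $x\in A^\N$ is coded by
the sets $\{n:x_n=a\}$ for $a\in A$, and a position $m\in\N$ is coded
by the word $e_m\in\{0,1\}^\N$ whose only $1$ is at $m$.

\begin{thm}[B\"uchi~\cite{buchi}]\label{thm:buchi}
  A relation between words and positions is automatic if and only if
  it is definable in the monadic second-order logic of $(\N,<)$. Both
  directions are effective, and the monadic second-order theory of
  $(\N,<)$ is decidable.
\end{thm}

Thus everything defined from automatic relations by boolean
connectives and by quantifiers over positions, sets of positions and
words is again automatic. For instance, the lexicographic order is
automatic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decidability results}
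\subsection{Graphs of bounded degree}\label{ss:degree}
The essential case is that of a graph made of directed paths and
cycles. As in the colouring algorithm of Cole and Vishkin~\cite{cv},
we look at the first position at which a word differs from its
successor. The difficult situation is a long path along which this
position keeps moving to the right. The letters that it leaves behind
then no longer change, and we shall see that an automaton can use them
to retrace the earlier positions, and so to count steps modulo $2$.

\begin{prop}\label{prop:injection}
  Let $f$ be an automatic partial injection from $A^\N$ to $A^\N$,
  without fixed points. Then one can compute a regular colouring $c$
  of $A^\N$ such that $c(x)\ne c(f(x))$ for all $x\in\dom f$.
\end{prop}
\begin{proof}
  Put $X=\dom f\cap\im f$, and for $x\in X$ put
  \[p(x)=\min\{n:x_n\ne f(x)_n\},\qquad
    q(x)=\min\{n:x_n\ne f^{-1}(x)_n\}.\]
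  These functions are automatic. If $x$ and $y=f(x)$ both lie in $X$,
  then
  \begin{equation}\label{eq:step}
    q(y)=p(x),\qquad\text{and}\qquad x_n=y_n\text{ for all }n<p(x).
  \end{equation}
  Split $X$ into three regular sets $X_=$, $X_<$, $X_>$, according to
  whether $q(x)=p(x)$, $q(x)<p(x)$ or $q(x)>p(x)$. We use four
  disjoint sets of colours for these sets and for the complement of
  $X$. It is therefore enough to colour each of the four parts
  regularly, in such a way that $x$ and $y=f(x)$ get different colours
  when they lie in the same part.

  \medskip\noindent\emph{The complement of $X$.} The colour of a word
  records whether it lies in $\dom f$. We have $x\in\dom f$, while
  $y\in\im f\setminus X$ is not in $\dom f$.

  \medskip\noindent\emph{The set $X_=$.} The colour of $x$ is the
  letter $x_{p(x)}$. If $x,y\in X_=$ then $p(y)=q(y)=p(x)$, so the
  colour of $y$ is $y_{p(x)}\ne x_{p(x)}$.

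  \medskip\noindent\emph{The set $X_<$.} Let $\mathcal A$ be a B\"uchi
  automaton, with set of states $Q$, that accepts exactly the pairs
  $(x,e_{q(x)})$ with $x\in X$. For $x\in X_<$, let
  $\tau(x)\subseteq Q$ be the set of states from which $\mathcal A$
  accepts the word
  \[(x_{p(x)},0)\,(x_{p(x)+1},0)\,(x_{p(x)+2},0)\cdots.\]

  For arbitrary $S\subseteq Q$, $x\in A^\N$ and $n\in\N$, let
  $g_S(x,n)$ be the least $m<n$ such that $\mathcal A$ can go from an
  initial state to a state of $S$ while reading the first $n$ letters
  of $(x,e_m)$. If there is no such $m$, then $g_S(x,n)$ is
  undefined. Since $g_S(x,n)<n$, we may define recursively
  \[d_S(x,n)=\begin{cases}
      0&\text{if $g_S(x,n)$ is undefined},\\
      1+d_S(x,g_S(x,n))&\text{otherwise}.
    \end{cases}\]
  We need two properties of these functions.
  \begin{enumerate}
  \item[(a)] For fixed $S$ and $n$, the values $g_S(x,n)$ and
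    $d_S(x,n)$ depend only on $x_0\cdots x_{n-1}$. For $g_S$ this is
    part of the definition, and for $d_S$ it follows by induction on
    $n$.
  \item[(b)] If $x\in X_<$, then $g_{\tau(x)}(x,p(x))=q(x)$. Indeed,
    let $m<p(x)$. The automaton accepts $(x,e_m)$ if and only if it
    can reach $\tau(x)$ after the first $p(x)$ letters. It accepts
    this word only for $m=q(x)$, and $q(x)$ is indeed less than
    $p(x)$.
  \end{enumerate}
  Give $x\in X_<$ the colour
  \[c(x)=\big(\tau(x),\ d_{\tau(x)}(x,p(x))\bmod 2\big).\]
  Suppose that $x$ and $y=f(x)$ lie in $X_<$, and that
  $\tau(x)=\tau(y)=S$. Applying (b) to $y$, and then \eqref{eq:step}
  and (a), we get
  \[d_S(y,p(y))=1+d_S(y,q(y))=1+d_S(y,p(x))=1+d_S(x,p(x)).\]
  Hence $c(x)\ne c(y)$.

  It remains to check that $c$ is regular. For each $S$, the
  conditions $\tau(x)=S$ and $g_S(x,n)=m$ speak about runs of
  $\mathcal A$, so they are definable in monadic second-order
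  logic. By induction on $n$, there is exactly one set $Y\subseteq\N$
  such that, for all $n$,
  \[n\in Y\iff g_S(x,n)\text{ is undefined or does not belong to }Y,\]
  namely $Y=\{n:d_S(x,n)\text{ is even}\}$. The parity of
  $d_S(x,p(x))$ is thus definable as well, and
  Theorem~\ref{thm:buchi} applies.

  \medskip\noindent\emph{The set $X_>$.} Replacing $f$ by $f^{-1}$
  preserves $X$ and exchanges $p$ and $q$. The previous case, applied
  to $f^{-1}$, therefore gives the required colouring of $X_>$.
\end{proof}

\noindent The passage to general graphs follows standard lines.
\begin{proof}[Proof of Theorem~\ref{thm:degree}]
  Let $\Gamma=(V,E)$ have bounded degree. Its maximal degree $\Delta$
  can be computed, by testing the sentence ``every vertex has at most
  $d$ neighbours'' for $d=0,1,\dots$. Order the neighbours of each
  vertex lexicographically. For $1\le i,j\le\Delta$, put $f_{ij}(x)=y$
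  if $y$ is the $i$th neighbour of $x$ and $x$ is the $j$th neighbour
  of $y$. Each $f_{ij}$ is an automatic partial injection without
  fixed points, and $E$ is the union of their graphs. The product of
  the $\Delta^2$ colourings given by Proposition~\ref{prop:injection}
  is therefore a regular proper colouring of $\Gamma$. Let
  $V_1,\dots,V_N$ be its classes.

  Now recolour these classes one at a time: give each $x\in V_i$ the
  least positive integer that was not given to one of its neighbours
  in $V_1\cup\dots\cup V_{i-1}$. This integer is at most $\Delta+1$,
  and the result is proper because no edge has both ends in the same
  $V_i$. Each of the $N$ rounds is a first-order definition in terms
  of $E$, the $V_i$ and the previous rounds. The new colouring is
  therefore regular and computable.
\end{proof}

\begin{cor}
  An automatic graph of bounded degree has a regular maximal
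  independent set, an automatic maximal matching, and for each $r$ a
  regular colouring in which distinct vertices at distance at most $r$
  have different colours.
\end{cor}
\begin{proof}
  In the colouring just constructed, the vertices of colour $1$ form a
  maximal independent set. For the matching, apply this to the line
  graph, whose vertices are the pairs $(x,y)\in E$ with $x$
  lexicographically less than $y$. For the last claim, apply
  Theorem~\ref{thm:degree} to the graph that joins distinct vertices
  at distance at most $r$. Both graphs are automatic and have bounded
  degree.
\end{proof}

\subsection{Visibly one-counter automata}\label{ss:counter}
Fix an alphabet in which each letter has a \emph{weight} in
$\{-1,0,1\}$. A \emph{visibly one-counter automaton} $\mathcal A$ with
threshold $m\ge1$ is a nondeterministic finite automaton with a
counter. The counter starts at $0$, changes by the weight of each
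letter read, and may not become negative. When its value is $v$, the
automaton sees the \emph{test value} $\min(v,m)$. The available
transitions, and acceptance at the end of the word, depend on the
state and on the test value. Zero tests are the case $m=1$, and two
automata can always be given the same threshold.

We use the approximations of Czerwi\'nski and Lasota~\cite{cl}. For
$n>m$, let $\mathcal A_n$ be the finite automaton obtained by
replacing the counter with a residue $r\in\{0,\dots,n-1\}$ and a mode,
\emph{low} or \emph{high}. It starts at low $0$, and each letter adds
its weight to $r$ modulo $n$. The test value is $\min(r,m)$ in low
mode and $m$ in high mode. A decrement from low $0$ is forbidden, an
increment from low $n-1$ leads to high $0$, and a decrement from high
$0$ may lead to either low or high $n-1$. All other steps preserve the
mode. A run of $\mathcal A$ gives a run of $\mathcal A_n$ that is in
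low mode exactly when the counter is less than $n$, so
$L(\mathcal A)\subseteq L(\mathcal A_n)$.

The next lemma is their approximation lemma in the present setting. We
include the pumping argument.

\begin{lem}\label{lem:approx}
  If a regular language $R$ contains $L(\mathcal A)$, then it contains
  $L(\mathcal A_{k!})$ for all large enough $k$.
\end{lem}
\begin{proof}
  Let $\mathcal D$ be a complete deterministic automaton for $R$, and
  let $N$ be the number of pairs consisting of a state of $\mathcal A$
  and a state of $\mathcal D$. Let $n>m+N$ be a multiple of
  $N!$. Consider an accepting run of $\mathcal A_n$ on a word $w$,
  together with the run of $\mathcal D$. A \emph{loop} is a part of
  this run that begins and ends in the same pair of states. We shall
  repeat loops so as to get an accepting run of $\mathcal A$. This
  does not change the last state of $\mathcal D$, and so proves
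  $w\in R$.

  Consider a maximal stretch of the run in which the test value is
  $m$. It begins at low $m$ and, unless it lasts until the end of the
  run, it ends at low $m$. Only the stretches that contain a high
  configuration need to be changed.

  Before its first high configuration, such a stretch climbs in low
  mode from $m$ to $n-1$. Take the last visit of this climb to each of
  the values $m,\dots,m+N$. Two of these visits have the same pair of
  states. They bound a loop of weight in $\{1,\dots,N\}$ that never
  goes below its starting value. By repeating it we can raise the
  counter by $an$, for any $a\in\N$. For $a$ large, the true counter
  then stays at least $m$ throughout the stretch. If the stretch lasts
  until the end of the run, nothing more is needed.

  Otherwise the total weight of the original stretch is $bn$ for some
  $b\in\Z$, and we take $a\ge-b$. After its last high configuration,
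  the stretch descends in low mode from $n-1$ to $m$. Among the first
  visits of this descent to $m+N,\dots,m$ we find a loop of weight in
  $\{-N,\dots,-1\}$ that never goes below its final value. We repeat
  it so as to lower the counter by $(a+b)n$. The true counter now
  begins and ends the stretch at $m$ and is never less than $m$ in
  between, so all test values are correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  Let $\mathcal A$ and $\mathcal B$ be the two automata. If $R$
  separates their languages then, by Lemma~\ref{lem:approx} applied to
  $R$ and to its complement, $L(\mathcal A_n)$ and $L(\mathcal B_n)$
  are disjoint for some $n>m$. Conversely, if they are disjoint, then
  $L(\mathcal A_n)$ is a regular separator.

  Since the letters have the same weights in both automata,
  $\mathcal A_n$ and $\mathcal B_n$ always hold the \emph{same}
  residue. Their product thus has set of states
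  $P\times\{0,\dots,n-1\}$, where $P$ records two states and two modes
  and does not depend on $n$. Its transitions change the residue $r$
  by $-1$, $0$ or $1$ modulo $n$. Which transitions exist, and which
  states are accepting, depends on $r$ only through $\min(r,m)$ and
  through whether $r=n-1$. A set of states of the product is a
  $P$-indexed family of subsets of $\{0,\dots,n-1\}$. Therefore
  \begin{quote}
    ``for some $n>m$, there is a set of states of the product that
    contains the initial states, is closed under transitions, and
    contains no accepting state''
  \end{quote}
  is a monadic second-order sentence about $(\N,<)$. It is decided by
  Theorem~\ref{thm:buchi}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability results}
\subsection{Cliques}\label{ss:cliques}
A \emph{tileset} is a finite set $T$ with two relations
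$R_h,R_v\subseteq T\times T$. A \emph{tiling} of a subset of $\Z^2$ is
a map $t$ from that subset to $T$ such that $(t(i,j),t(i+1,j))\in R_h$
and $(t(i,j),t(i,j+1))\in R_v$ wherever these pairs are defined. By
compactness, $T$ tiles $\Z^2$ if and only if it tiles every finite
square. By Berger's theorem~\cite{berger}, the set of tilesets that do
not tile $\Z^2$ is $\Sigma^0_1$-complete.

If we join two rows of tiles when one fits on top of the other, then
tilings give long paths, but there is no reason for them to give
cliques. To make all the vertices of a path adjacent, we let one word
carry pieces of many different rows.

Let $\square$ be a new letter. A \emph{block} of a word over
$T\sqcup\{\square\}$ is a maximal non-empty interval of positions that
all carry letters of $T$. Let $V_T$ be the set of words that have at
least one block, and in which any two consecutive letters of $T$ are
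related by $R_h$. For $u,v\in V_T$ of the same length, write $u\to v$
if
\begin{quote}
  for every block $I$ of $u$ there is a block $J$ of $v$ such that
  $J\subsetneq I$ and $(u_i,v_i)\in R_v$ for all $i\in J$.
\end{quote}
This relation is irreflexive, and it is automatic by
Theorem~\ref{thm:buchi}. Let $\Gamma_T$ be the graph on $V_T$ in which
$u$ and $v$ are adjacent if $u\to v$ or $v\to u$. Automata for
$\Gamma_T$ can be computed from $T$.

\begin{prop}\label{prop:tiles}
  If $T$ tiles $\Z^2$, then $\Gamma_T$ has cliques of every finite
  size.
\end{prop}
\begin{proof}
  Let $t$ be a tiling of $\Z^2$, and let $n\ge1$. Using $n$ kinds of
  brackets, define words $W_n,W_{n-1},\dots,W_1$ by
  \[W_j=[_j\;W_{j+1}W_{j+2}\cdots W_n\;]_j.\]
  Call \emph{$j$-interval} the set of positions of $W_1$ from an
  occurrence of $[_j$ to the matching $]_j$, inclusive. Its
  \emph{depth} is the number of other pairs of brackets that enclose
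  it. Distinct $j$-intervals are disjoint. They are also separated by
  at least one position, since $]_j$ can only be followed by $[_{j+1}$
  or by a closing bracket.

  Define a word $u^j$ of the same length as $W_1$ as follows. If the
  position $i$ lies in a $j$-interval of depth $d$, put
  $u^j_i=t(i,d)$; otherwise put $u^j_i=\square$. For $n=3$, writing
  only the number $d$ of the row used, these words are
  \[\begin{array}{c|cccccccc}
      W_1&[_1&[_2&[_3&]_3&]_2&[_3&]_3&]_1\\\hline
      u^1&0&0&0&0&0&0&0&0\\
      u^2&\square&1&1&1&1&\square&\square&\square\\
      u^3&\square&\square&2&2&\square&1&1&\square
    \end{array}\]
  The blocks of $u^j$ are the $j$-intervals, and each is filled from a
  single row of $t$, so $u^j\in V_T$. If $j<k$, then every
  $j$-interval of depth $d$ properly contains a $k$-interval of depth
  $d+1$. On that $k$-interval we have
  $(u^j_i,u^k_i)=(t(i,d),t(i,d+1))\in R_v$. Hence $u^j\to u^k$, and
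  $u^1,\dots,u^n$ form a clique.
\end{proof}

\begin{prop}\label{prop:notiles}
  If $T$ does not tile the $k\times k$ square, then $\Gamma_T$ has a
  regular proper colouring with fewer than $2k$ colours. In
  particular, its cliques have size less than $2k$.
\end{prop}
\begin{proof}
  Suppose that there is a walk $u^1\to u^2\to\dots\to u^{2k}$. Choose
  a block $I_1$ of $u^1$. The definition of $\to$ gives, one after the
  other, blocks $I_j$ of $u^j$ with
  \[I_1\supsetneq I_2\supsetneq\dots\supsetneq I_{2k},
    \qquad(u^j_i,u^{j+1}_i)\in R_v\text{ for all }i\in I_{j+1}.\]
  Then $I_k$ has more than $k$ elements, and $(i,j)\mapsto u^j_i$ is a
  tiling of $I_k\times\{1,\dots,k\}$. This is a contradiction.

  So every directed walk has fewer than $2k$ vertices. As in the
  Gallai--Roy theorem, colour $u$ by the largest number of vertices in
  a directed walk starting at $u$. If $u\to v$, then the colour of $u$
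  exceeds that of $v$. Each colour class is first-order definable from
  $\to$, and hence regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
  By Propositions~\ref{prop:tiles} and~\ref{prop:notiles}, the cliques
  of $\Gamma_T$ have bounded size if and only if $T$ does not tile
  $\Z^2$. The problem is therefore $\Sigma^0_1$-hard. It lies in
  $\Sigma^0_1$ because, given $k$, Theorem~\ref{thm:buchi} decides
  whether there is a clique of size $k$.
\end{proof}

The two propositions prove slightly more: no algorithm can tell the
automatic graphs that have a regular proper colouring from those that
have arbitrarily large cliques, even if it is promised that one of the
two cases holds.

\subsection{The chromatic number}\label{ss:chromatic}
Cliques will not give $\Sigma^0_2$-hardness, since those of a given
size can be detected. We need subgraphs of a given chromatic number
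whose size cannot be predicted, and we take them from the generalized
Mycielski construction.

For a graph $H$ and $r\ge1$, the graph $M_r(H)$ has vertices $(v,i)$,
for $v$ a vertex of $H$ and $0\le i<r$, and one more vertex
$z$. Whenever $u$ and $v$ are adjacent in $H$, the vertex $(u,0)$ is
joined to $(v,0)$, and $(u,i)$ is joined to $(v,i+1)$ for
$0\le i<r-1$. Finally $z$ is joined to all the $(v,r-1)$. Colouring
$(v,i)$ like $v$, and $z$ with a new colour, shows
$\chi(M_r(H))\le\chi(H)+1$. Starting from a single edge $K_2$, this
bound is attained at every step:

\begin{thm}[Stiebitz~\cite{stiebitz}; see~\cite{ms}]\label{thm:stiebitz}
  Let $r\ge1$, $H_0=K_2$ and $H_{k+1}=M_r(H_k)$. Then $\chi(H_k)=k+2$
  for all $k$.
\end{thm}

Let $\mathcal M$ be a deterministic Turing machine with a one-sided
tape, whose initial state is not its halting state. Let $W$ be the set
of $n\ge1$ such that $\mathcal M$ halts on input $1^n$. Deciding from
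$\mathcal M$ whether $W$ is finite is
$\Sigma^0_2$-complete~\cite{soare}. We build a graph in which a
halting run of length $r$ provides the coordinate $i$ of $M_r$. One
such run can be used any number of times, so we also arrange that a
run on input $1^n$ caps the chromatic number of its component at $n$.

An \emph{$\ell$-configuration} is a word of length $\ell$ that
describes, in the usual way, the contents of the first $\ell$ squares
of the tape, a position of the head among them, and a state. It has a
\emph{successor}, again an $\ell$-configuration, unless its state is
the halting state or the head would leave these squares. A \emph{cell}
of length $\ell$ is a triple $(n,s,c)$, where $1\le s\le n\le\ell$ and
$c$ is an $\ell$-configuration. It is written as a word of length
$\ell$ with three tracks, which carry $1^n0^{\ell-n}$, a mark at
position $s$, and $c$. The cell is \emph{initial} if $c$ is the
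starting configuration on input $1^n$.

Consider two cells with the same $\ell$ and $n$. They form a
\emph{running pair} if both are initial, or if one configuration is
the successor of the other and neither is halting. They form a
\emph{halting pair} if one configuration is halting and is the
successor of the other.

The vertices of the graph $\Gamma_{\mathcal M}$ are the words
\[C_1\,|\,C_2\,|\cdots|\,C_k\,|\,\varepsilon,\]
where $k\ge0$, each $C_j=(n_j,s_j,c_j)$ is a cell, and
$\varepsilon\in\{+,-\}$. This vertex is adjacent to
$C'_1\,|\cdots|\,C'_k\,|\,\varepsilon'$, with the same $k$, if both of
the following conditions hold:
\begin{enumerate}
\item[(i)] for every $j$, the cells $C_j$ and $C'_j$ have the same
  length, $n_j=n'_j$, and $s_j\ne s'_j$;
\item[(ii)] either all the pairs $(C_j,C'_j)$ are running and
  $\varepsilon\ne\varepsilon'$, or some pair $(C_j,C'_j)$ is halting
  and all the pairs before it are running.
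\end{enumerate}
This relation is symmetric and irreflexive. Corresponding cells of
adjacent vertices occupy the same positions, and a finite automaton
can check that one configuration is the successor of another. Hence
$\Gamma_{\mathcal M}$ is automatic, and automata for it can be
computed from $\mathcal M$.

\begin{prop}\label{prop:lower}
  If $n\in W$ and $n\ge2$, then $\chi(\Gamma_{\mathcal M})\ge n$.
\end{prop}
\begin{proof}
  For $\ell\ge n$ large enough, the run on input $1^n$ is a sequence
  of $\ell$-configurations $\gamma_0,\dots,\gamma_r$, with $r\ge1$ and
  $\gamma_r$ halting. Let $H_k$ be the graphs of
  Theorem~\ref{thm:stiebitz} for this $r$. We attach to each vertex
  $v$ of $H_k$ a sequence $\phi_k(v)$ of $k$ configurations followed
  by a sign. The map $\phi_0$ sends the two vertices of $K_2$ to $+$
  and $-$, and
  \[\phi_{k+1}(v,i)=(\gamma_i,\phi_k(v)),\qquad
    \phi_{k+1}(z)=(\gamma_r,\dots,\gamma_r,+).\]
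  The sequences attached to adjacent vertices satisfy (ii), by
  induction on $k$. Indeed, an edge of $H_{k+1}$ at $z$ begins with
  the halting pair $\gamma_{r-1},\gamma_r$. Any other edge begins with
  a running pair, and continues with the sequences attached to an edge
  of $H_k$.

  Take $k=n-2$, so that $\chi(H_k)=n$, and choose a proper colouring
  $s$ of $H_k$ by $\{1,\dots,n\}$. Turn $\phi_k(v)$ into a vertex of
  $\Gamma_{\mathcal M}$ by replacing each configuration $\gamma$ with
  the cell $(n,s(v),\gamma)$. Adjacent vertices now also satisfy
  (i). We have obtained a graph homomorphism
  $H_k\to\Gamma_{\mathcal M}$, so $\chi(\Gamma_{\mathcal M})\ge n$.
\end{proof}

\begin{prop}\label{prop:upper}
  If $W\subseteq\{1,\dots,N\}$, then $\chi(\Gamma_{\mathcal M})\le N+2$.
\end{prop}
\begin{proof}
  Adjacent vertices have the same sequence $n_1,\dots,n_k$. If some
  $n_j$ lies in $W$, take the least such $j$ and colour the vertex by
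  $s_j\le N$. By (i), this colouring is proper on these vertices.

  It remains to colour, with $+$ and $-$, the vertices in which no
  $n_j$ lies in $W$. Call a configuration \emph{mortal} if taking
  successors leads from it to a halting configuration, and call the
  number of steps needed its \emph{lifetime}. If no $c_j$ is mortal,
  colour the vertex by $\varepsilon$. Otherwise colour it by $+$ or
  $-$ according to the parity of the lifetime of the first mortal
  $c_j$.

  In these vertices, the configuration of an initial cell is not
  mortal. Thus in a running or halting pair, either neither
  configuration is mortal, or both are and their lifetimes differ by
  $1$. A halting pair is always of the second kind. Now consider two
  adjacent vertices. By (ii) there are two possibilities. Either
  neither contains a mortal configuration, and
  $\varepsilon\ne\varepsilon'$; or their first mortal configurations
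  occur in the same pair, which is running or halting. In both cases
  the colours differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
  By Propositions~\ref{prop:lower} and~\ref{prop:upper},
  $\chi(\Gamma_{\mathcal M})$ is finite if and only if $W$ is finite,
  so the problem is $\Sigma^0_2$-hard. By compactness, a graph has
  finite chromatic number if and only if there is a $k$ such that all
  its finite subgraphs are $k$-colourable. For automatic graphs this
  is a $\Sigma^0_2$ condition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
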